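\documentclass[journal,12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Rx}{\mathsf{Rx}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\head}[1]{\smallskip\noindent\underline{\bf #1}:}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1:}}

\begin{document}

\title{Blind Content Delivery over Broadcast Erasure Channels with Imperfect Feedback:\\ Capacity with Long Packets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter delivers files over a broadcast packet erasure channel. Each receiver has cached a random subset of the packets requested by the others, and the transmitter does not know which. It learns about the erasures only through a delayed observation that may be absent, one-sided, intermittent or noisy. We determine the two-user capacity region in the limit of long packets, for every erasure law, every memoryless observation and every pair of cache sizes. The feedback affects the region through a single number, and knowledge of the cache indices does not affect it at all. In the same limit, we determine the capacity region of three-user blind index coding for all side-information parameters, the blind capacity region of three users with full feedback and equal caches, and the blind capacity regions of several families with any number of users. The outer-bounds hold for every packet length. The inner-bounds come from product codes on sub-packets, whose interference has nearly the same dimension whichever packets a receiver happens to hold. They are not claimed for one-bit packets.
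\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A receiver that holds packets meant for another user can cancel them, and one coded transmission can then serve both users. Such packets may have been cached in advance~\cite{MN} or overheard during delivery~\cite{GT}. The usual coding schemes require the transmitter to know which packets each receiver holds. In a distributed network this knowledge is hard to obtain: cache indices may never be reported, and acknowledgments may be lost or corrupted.

This paper asks how much rate is lost when the knowledge is missing. We use the model of Vahid, Lin, Wang and Lai~\cite{VLWL}, in which random caches are combined with erasure links, and we allow any number of users and a general feedback signal. We also keep the packet length $L$ as a parameter and let it grow, as is done for the multi-user feedback problem in~\cite{Wang,GGT}. In~\cite{VLWL}, packets are identified with bits. The length matters for our results, because a long packet can be cut into many pieces that are all cached, or all erased, together.

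\head{Related Work and Literature Review}
With perfect feedback and no caches, the capacity region is known for two users~\cite{GT}, and for three users and certain classes with more~\cite{Wang,GGT}. These results were extended to random caches known to the transmitter in~\cite{GKY}. For two users, feedback from one receiver is as good as feedback from both~\cite{LWV}. When reports are lost at random, an outer-bound is given in~\cite{VLW} and is achieved there under additional conditions on the parameters. An outer-bound for rate-limited feedback appears in~\cite{Vahid}.

A transmitter that knows only the cache sizes is called \emph{blind}. Kao, Maddah-Ali and Avestimehr~\cite{KMA} introduced this problem. On a noiseless link they solved the two-user and the fully symmetric cases. For three users they gave inner and outer-bounds that meet in some instances, and they also gave a $K$-user outer-bound. For two users with erasures, \cite{VLWL} obtains the blind capacity region for symmetric channels with full or no feedback, and for certain extreme cache sizes. The general blind problem is left open there. The schemes in~\cite{KMA,VLW,VLWL} operate on one-bit packets.

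\head{Contributions}
Our main result is the long-packet capacity region of the two-user channel for all erasure, feedback and cache parameters. It covers every combination of state and cache knowledge considered in~\cite{VLWL}. It also shows that the intermittent-feedback bound of~\cite{VLW} is achievable with long packets for all parameters, and it gives the capacity with noisy acknowledgments. We then go beyond two users. In particular, we show that the three-user outer-bound of~\cite{KMA} is always achievable with long packets. Table~\ref{tab} lists the cases we solve.

\begin{table}[t]
\centering
\caption{Long-Packet Capacity Regions Obtained for a Blind Transmitter}
\label{tab}
\begin{tabular}{|c|c|c|c|c|}
\hline
Users & Feedback & Erasure statistics & Caches & Result\\
\hline\hline
$2$ & arbitrary & arbitrary & arbitrary & Theorem~\ref{thm:two}\\ \hline
$K$ & none & arbitrary & uniform & Theorem~\ref{thm:K}, Case A\\ \hline
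$K$ & from one receiver & equal for the other receivers & uniform & Theorem~\ref{thm:K}, Case B\\ \hline
$3$ & from all receivers & arbitrary & uniform & Theorem~\ref{thm:three}\\ \hline
$K$ & none & equal & two tiers & Theorem~\ref{thm:tier}\\ \hline
$3$ & none & equal & arbitrary & Corollary~\ref{cor:BIC}\\ \hline
\end{tabular}
\end{table}

All the inner-bounds rest on one reduction. With long packets, a linear scheme may send vectors of \emph{any} length. Its cost is only the expected dimension that is new to a receiver, maximized over the receivers. We apply this reduction to two product codes. The first retransmits parities along successive axes of an array, and replaces retransmission of the lost packets when the transmitter does not know which were lost. The second aligns the uncached parts of several messages without knowing where those parts are.

Several ingredients are borrowed. Product codes go back to Elias~\cite{Elias}, and sending parities to a decoder with side-information to Wyner~\cite{Wyner}. Compressing a signal to the largest dimension unknown at any one receiver is used for index coding in~\cite{SDL}. The converses combine receiver cooperation~\cite{OL,Wang,GGT}, the correlation of unreported erasures from~\cite{VLW}, and a concavity property that plays the role of the strong data processing inequality of~\cite{KMA}.

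\head{Paper Organization}
Section~\ref{sec:model} defines the model. Section~\ref{sec:main} states and illustrates the results. Sections~\ref{sec:converse}--\ref{sec:tier} contain the proofs, and Section~\ref{sec:concl} lists what remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Problem Formulation}
\label{sec:model}

A transmitter has independent messages $W=(W_1,\ldots,W_K)$. Message $W_j$ is intended for $\Rx_j$ and consists of $m_j$ independent packets, each uniform on $\F^L$. We write $[K]=\{1,\ldots,K\}$.

\head{Channel model}
In slot $t\in[n]$ the transmitter sends $X[t]\in\F^L$. The output $Y_i[t]$ at $\Rx_i$ is $X[t]$ if $S_i[t]=1$, and an erasure symbol if $S_i[t]=0$. We assume $\delta_i=\Pr(S_i=0)<1$.

\head{CSI assumptions}
After slot $t$ the transmitter observes a symbol $V[t]$ from a finite set $\cV$. The states
\[
\Sigma[t]=(S_1[t],\ldots,S_K[t],V[t])
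\]
are i.i.d. over time and independent of the messages and caches. Their joint law is otherwise arbitrary. The scenarios NN, DN and DD of~\cite{VLWL} correspond to a constant $V$, to $V=S_1$, and to $V=(S_1,S_2)$. Reports that are erased or flipped at random are also included. Feedback that a receiver encodes across many slots is not.

For a nonempty set $A\subseteq[K]$, define
\begin{equation}
\label{eq:pA}
q_i(v)=\Pr(S_i=0,\,V=v),\qquad p_A=1-\sum_{v\in\cV}\min_{i\in A}q_i(v).
\end{equation}
We abbreviate $p_{\{i,j\}}$ to $p_{ij}$, and so on, with $p_{ii}=p_i=1-\delta_i$. With no feedback, $p_A=\max_{i\in A}p_i$. With full feedback, $p_A$ is the probability that some receiver in $A$ gets the packet.

\head{Available receiver side-information}
$\Rx_i$ caches each packet of $W_j$, together with its index, with probability $1-\epsilon_{ij}$. These choices are independent of each other and of the messages. We set $\epsilon_{ii}=1$. The caches are \emph{uniform} if $\epsilon_{ij}=e_j$ for all $i\neq j$, where $e_j$ may depend on the message.

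\head{Encoding}
A blind transmitter sends $X[t]=f_t(W,V^{t-1})$. A semi-blind or non-blind transmitter also knows the cache indices of some or all receivers. The transmitter is blind unless we say otherwise.

\head{Decoding}
$\Rx_i$ estimates $W_i$ from $Y_i^n$ and its cache. Our schemes need nothing more. Our outer-bounds remain valid if the decoders also know $\Sigma^n$ and all cache indices.

\head{Capacity region}
Rates are in packets per slot. For fixed $L$, a tuple $R=(R_1,\ldots,R_K)$ is achievable if there are codes with $\liminf_n m_j/n\geq R_j$ for all $j$ and with vanishing average error probability. The closure of the achievable set is $\cC_L$. We write $\cC_\infty=\cR$, and call $\cR$ the \emph{long-packet capacity region}, if both of the following hold:
\begin{enumerate}
\item $\cC_L\subseteq\cR$ for every $L$;
\item for every $R\in\cR$ and $\eta\in(0,1)$, we have $(1-\eta)R\in\cC_L$ for all sufficiently large $L$.
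\end{enumerate}
When the second property holds, we say that $\cR$ is achievable with long packets. All regions below are subsets of the nonnegative orthant.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Results}
\label{sec:main}

\subsection{Statement of the Main Results}

We begin with two users, where no restriction on the parameters is needed.

\begin{theorem}
\label{thm:two}
For $K=2$, every law of $(S_1,S_2,V)$, and all $\epsilon_{12},\epsilon_{21}\in[0,1]$, the long-packet capacity region is given by
\begin{equation}
\label{eq:two}
\frac{R_1}{p_1}+\frac{\epsilon_{12}R_2}{p_{12}}\leq 1,\qquad
\frac{R_2}{p_2}+\frac{\epsilon_{21}R_1}{p_{12}}\leq 1,
\end{equation}
where $p_{12}=1-\sum_v\min\{q_1(v),q_2(v)\}$. The region is the same for blind, semi-blind and non-blind transmitters.
\end{theorem}

\begin{remark}[What the feedback is worth]
We have $p_{12}=\E\max_{i}\Pr(S_i=1\mid V)$. This is the probability of a correct answer when one is shown $V$ and must name a receiver that got the packet. If $\epsilon_{12},\epsilon_{21}>0$, feedback enlarges the region exactly when $q_1(v)-q_2(v)$ takes both signs.
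\end{remark}

\begin{corollary}
\label{cor:scen}
For independent links, \eqref{eq:two} holds with $p_{12}=1-\min\{\delta_1,\delta_2\}$ in scenario NN, and with $p_{12}=1-\delta_1\delta_2$ in scenarios DN and DD. Suppose instead that each receiver reports its state, that reports are erased independently of the forward links, and that both are erased with probability $\gamma$. Then
\[
p_{12}=1-(1-\gamma)\delta_1\delta_2-\gamma\min\{\delta_1,\delta_2\}.
\]
\end{corollary}

The corollary follows by evaluating \eqref{eq:pA}. The first two regions are the non-blind regions of~\cite{VLWL,GKY}. Without caches, the third is the outer-bound of~\cite{VLW}.

\begin{remark}[Why long packets help]
Suppose there is no feedback. Encode each packet of $W_1$ \emph{separately} with an erasure code for $\Rx_1$. Let each slot carry one coded bit from each of many different message packets. Whichever packets $\Rx_2$ has cached, it knows about a fraction $1-\epsilon_{21}$ of these bits in every slot. The transmitter can count on this fraction without knowing which bits it contains. Our schemes extend this effect to side-information created by unreported receptions.
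\end{remark}

The scheme behind Theorem~\ref{thm:two} works for any number of users.

\begin{theorem}
\label{thm:K}
For every $K$, every state law and all cache parameters, the region
\begin{equation}
\label{eq:R0}
\cR_0=\Big\{R:\ \sum_{j=1}^K\frac{\epsilon_{ij}R_j}{p_{ij}}\leq 1\ \text{ for all } i\in[K]\Big\}
\end{equation}
is achievable with long packets. For uniform caches, $\cC_\infty=\cR_0$ in the following cases.

\noindent{\bf Case A}: There is no feedback, and $\delta_1,\ldots,\delta_K$ are arbitrary.

\noindent{\bf Case B}: $V=S_1$, and the pairs $(S_i,S_1)$, $i\geq 2$, have the same law.
\end{theorem}

With three or more users, one can sometimes do better than $\cR_0$ by aligning interference. The next two theorems give the exact gain.

\begin{theorem}
\label{thm:three}
Let $K=3$ and $V=(S_1,S_2,S_3)$, with any joint erasure law, and let the caches be uniform. Then $\cC_\infty$ is given by
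\begin{equation}
\label{eq:three}
\frac{R_i}{p_i}+\frac{e_jR_j}{p_{ij}}+e_kR_k\left(\frac{1-e_j}{p_{ik}}+\frac{e_j}{p_{123}}\right)\leq 1
\end{equation}
for all permutations $(i,j,k)$ of $(1,2,3)$.
\end{theorem}

For $e_1=e_2=e_3=1$, this is the three-user region of~\cite{Wang,GGT}.

We say that the caches have \emph{two tiers} if there are a partition $[K]=\cA\cup\cB$ and numbers $0\leq a_j\leq b_j\leq 1$ such that, for $i\neq j$,
\begin{equation}
\label{eq:tiers}
\epsilon_{ij}=b_j\ \text{ if } i\in\cB,\qquad
\epsilon_{ij}=a_j\ \text{ if } i,j\in\cA,\qquad
\epsilon_{ij}\leq b_j\ \text{ if } i\in\cA,\ j\in\cB .
\end{equation}
This holds, for example, when every user caches one of two possible fractions of all the other messages. Put $\xi_j=(b_j-a_j)/(1-a_j)$, with $\xi_j=0$ if $a_j=1$.

\begin{theorem}
\label{thm:tier}
Suppose there is no feedback, $\delta_i=\delta$ for all $i$, and the caches have two tiers. Then $\cC_\infty$ is given by
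\begin{equation}
\label{eq:tierA}
\sum_{j=1}^K\epsilon_{ij}R_j\leq 1-\delta
\end{equation}
for every $i\in\cA$, together with
\begin{equation}
\label{eq:tierB}
R_i+\sum_{j\in\cB\setminus\{i\}}b_jR_j+\sum_{s=1}^{r}\Big(a_{j_s}+(b_{j_s}-a_{j_s})\prod_{u<s}(1-\xi_{j_u})\Big)R_{j_s}\leq 1-\delta
\end{equation}
for every $i\in\cB$ and every ordering $j_1,\ldots,j_r$ of $\cA$.
\end{theorem}

For three users, Theorems~\ref{thm:K} and~\ref{thm:tier} together supply an optimal scheme for all cache parameters.

\begin{corollary}
\label{cor:BIC}
Let $K=3$, with no feedback, $\delta_i=\delta$ for all $i$, and arbitrary $\epsilon_{ij}$. Then $\cC_\infty$ is given by
\begin{equation}
\label{eq:BIC}
R_i+\epsilon_{ij}R_j+\left(\epsilon_{ik}-\frac{[\epsilon_{ij}-\epsilon_{kj}]^+\,[\epsilon_{ik}-\epsilon_{jk}]^+}{1-\epsilon_{kj}}\right)R_k\leq 1-\delta
\end{equation}
for all permutations $(i,j,k)$. Here $[z]^+=\max\{z,0\}$ and $0/0=0$.
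\end{corollary}

For $\delta=0$, the inequalities \eqref{eq:BIC} are the three-user outer-bound of~\cite{KMA}. The new part is their achievability.

\subsection{Illustration of the Results}

Consider first two users with no feedback, $\delta_1=1/2$, $\delta_2=3/4$, $\epsilon_{12}=0$ and $\epsilon_{21}=1/2$. At $R_1=1/2$, the blind one-bit scheme of~\cite{VLWL} gives $R_2=1/16$. With long packets, the largest possible rate is $R_2=1/8$.

Next, take independent links with $\delta_1=\delta_2=1/2$ and no caches. Let each acknowledgment be flipped independently with probability $\alpha\leq 1/2$. Then $p_{12}=3/4-\alpha/2$, and the long-packet sum-capacity is
\[
\frac{3-2\alpha}{5-2\alpha}.
\]
It falls from $3/5$ to $1/2$, and exceeds the no-feedback value for every $\alpha<1/2$.

With three users, blindness has a cost even for long packets. Take independent links with $\delta_i=1/2$, full feedback, and $e_j=1/2$. Theorem~\ref{thm:three} gives the symmetric rate $7/23\approx0.304$. A non-blind transmitter achieves $21/62\approx 0.339$~\cite{GKY}, counting only packets that the requesting user does not already hold.

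\subsection{Organization of the Proofs}

Section~\ref{sec:converse} proves all the outer-bounds. Section~\ref{sec:virtual} proves the reduction used by all the inner-bounds. Section~\ref{sec:parity} applies it to Theorems~\ref{thm:two} and~\ref{thm:K}, and Sections~\ref{sec:three} and~\ref{sec:tier} apply it to Theorems~\ref{thm:three} and~\ref{thm:tier}. Corollary~\ref{cor:BIC} is proved in the Appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Converse Proofs of Theorems~\ref{thm:two}--\ref{thm:tier}}
\label{sec:converse}

Fix $L$ and a sequence of codes with vanishing error probability. In this section $R_j$ stands for $m_j/n$, and $o(1)$ vanishes as $n\to\infty$.

\step{Coupling the receivers}
The input of a blind transmitter is a function of $(W,V^n)$. Given $Y_i^n$, $V^n$ and the cache of $\Rx_i$, the states and cache indices of the other receivers are therefore independent of $W_i$. Even if the decoder uses them, Fano's inequality gives
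\begin{equation}
\label{eq:fano}
H(W_i\mid Y_i^n,V^n,\text{cache of }\Rx_i)=o(n).
\end{equation}
The left side depends on the model only through the law of $(S_i,V)$ and the numbers $\epsilon_{i1},\ldots,\epsilon_{iK}$. Hence \eqref{eq:fano} still holds after the following two changes.
\begin{enumerate}
\item We set $S_i[t]=1$ if and only if $U[t]<\Pr(S_i=1\mid V=V[t])$, where the $U[t]$ are independent and uniform on $[0,1)$. Some receiver in $A$ now gets a packet with probability exactly $p_A$.
\item Every packet is given an independent label, uniform on $[0,1)$. For $x\in[0,1]^K$, let $W_{\geq x}$ consist, for each $j$, of the packets of $W_j$ with label at least $x_j$. The cache of $\Rx_i$ is $W_{\geq x}$ with $x=(\epsilon_{i1},\ldots,\epsilon_{iK})$.
\end{enumerate}
Let $\Theta$ be the collection of labels. When $K=2$, each message is cached by only one receiver, so the second change does not alter the model. In that case we may let the encoder know $\Theta$, and the argument above goes through with $\Theta$ added to the conditioning in \eqref{eq:fano}.

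Let $Y_A[t]$ equal $X[t]$ if some receiver in $A$ gets it, and an erasure otherwise. Define
\[
\Phi(x,A)=\frac{H(Y_A^n\mid W_{\geq x},\Sigma^n,\Theta)}{nL\,p_A}.
\]
We write $x^{k\to c}$ for $x$ with its $k$th coordinate replaced by $c$.

\begin{lemma}
\label{lem:Phi}
The function $\Phi$ has the following properties.
\begin{enumerate}
\item[(a)] $0\leq\Phi\leq1$, and $\Phi$ is nondecreasing in each $x_j$ and nonincreasing in $A$.
\item[(b)] If $k\in A$ and $x_j\leq\epsilon_{kj}$ for all $j\neq k$, then
\[
\Phi(x,A)\geq \frac{x_kR_k}{p_A}+\Phi(x^{k\to0},A)-o(1).
\]
\item[(c)] $\Phi$ is concave in each $x_j$ separately.
\end{enumerate}
For $K=2$, (a) and (b) also hold if the encoder knows $\Theta$.
\end{lemma}

\begin{proof}
The variables $X[t]$, $Y_A^{t-1}$ and $W_{\geq x}$ are functions of $(W,\Theta,\Sigma^{t-1})$, which is independent of $\Sigma[t],\ldots,\Sigma[n]$. The chain rule therefore gives
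\[
\Phi(x,A)=\frac1{nL}\sum_{t=1}^nH\big(X[t]\mid Y_A^{t-1},W_{\geq x},\Sigma^{t-1},\Theta\big).
\]
Lowering $x$ or enlarging $A$ adds to the conditioning, which proves (a).

For (b), we have
\begin{align*}
nLp_A\big(\Phi(x,A)-\Phi(x^{k\to0},A)\big)&=I(W_k;Y_A^n\mid W_{\geq x},\Sigma^n,\Theta)\\
&=x_km_kL-H(W_k\mid Y_A^n,W_{\geq x},\Sigma^n,\Theta).
\end{align*}
The last conditioning determines the output and the cache of $\Rx_k$, so the last term is $o(n)$ by \eqref{eq:fano}.

For (c), fix the states and the labels of all messages other than $W_j$. For $B\subseteq[m_j]$, let $g(B)$ be the entropy of $Y_A^n$ given the revealed packets of the other messages and the packets of $W_j$ outside $B$. Since the transmitter is blind, $g$ does not depend on the labels of $W_j$. For $u\notin B$, the increment $g(B\cup\{u\})-g(B)$ equals $L$ minus the entropy of packet $u$ given $Y_A^n$, the revealed packets of the other messages, and the packets of $W_j$ outside $B\cup\{u\}$. This increment cannot increase as $B$ grows, so $g$ is submodular.

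Now let $B$ contain each index independently with probability $x_j$. The second derivative of $\E g(B)$ in $x_j$ is a sum of expectations of terms
\[
g(B'\cup\{u,u'\})-g(B'\cup\{u\})-g(B'\cup\{u'\})+g(B')\leq0,
\]
where $u\neq u'$ and $B'=B\setminus\{u,u'\}$. Averaging over the fixed variables proves (c).
\end{proof}

\step{A chain bound}
Let $k_1,\ldots,k_K$ be an ordering of the users, and let $A_s=\{k_1,\ldots,k_s\}$. Start from $x=(1,\ldots,1)$, where $\Phi\leq1$. At step $s$, lower every $x_j$ to $\min\{x_j,\epsilon_{k_sj}\}$, enlarge the receiver set to $A_s$, and apply (b) to $k_s$. This gives
\begin{equation}
\label{eq:chain}
\sum_{s=1}^K\frac{R_{k_s}}{p_{A_s}}\min_{u\leq s}\epsilon_{k_uk_s}\leq1+o(1).
\end{equation}
Suppose that $k_1=i$, and that whenever $l\neq i$ precedes $j$ in the ordering,
\begin{equation}
\label{eq:order}
\epsilon_{lj}\geq\epsilon_{ij}\qquad\text{and}\qquad q_l(v)\geq\min\{q_i(v),q_j(v)\}\ \text{ for all }v .
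\end{equation}
Then the coefficient of each $R_j$ in \eqref{eq:chain} is $\epsilon_{ij}/p_{ij}$, and we obtain the $i$th inequality of $\cR_0$.

\step{Derivation of the bounds in Theorems~\ref{thm:two} and~\ref{thm:K}}
For $K=2$, condition \eqref{eq:order} is empty and $\cR_0$ is \eqref{eq:two}. Property (c) was not used, so the bound also holds for a non-blind transmitter.

For uniform caches, the first part of \eqref{eq:order} always holds. In Case~A, list the users other than $i$ by decreasing $\delta_j$. In Case~B, list them in any order that puts user $1$ last if $i\neq1$. The second part of \eqref{eq:order} then holds as well.

\step{Derivation of \eqref{eq:three}}
Write the coordinates of $x$ in the order $(i,j,k)$. Up to $o(1)$ terms, (a), (b) and (c) give
\begin{align*}
1&\geq\frac{R_i}{p_i}+\Phi\big((0,e_j,e_k),\{i\}\big)\\
&\geq\frac{R_i}{p_i}+e_j\,\Phi\big((0,1,e_k),\{i,j\}\big)+(1-e_j)\,\Phi\big((0,0,e_k),\{i,k\}\big).
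\end{align*}
To the first $\Phi$ on the last line, apply (b) for $j$, enlarge the set to $\{1,2,3\}$, and apply (b) for $k$. It is at least $R_j/p_{ij}+e_kR_k/p_{123}-o(1)$. The second $\Phi$ is at least $e_kR_k/p_{ik}-o(1)$ by (b). This proves \eqref{eq:three}.

\step{Derivation of \eqref{eq:tierA} and \eqref{eq:tierB}}
Here $p_A=1-\delta$ for all $A$. For $i\in\cA$, list $i$ first, then $\cB$, and then the rest of $\cA$. Condition \eqref{eq:order} follows from \eqref{eq:tiers}, which gives \eqref{eq:tierA}.

For $i\in\cB$, put $\Psi(x)=(1-\delta)\Phi(x,[K])$ and $\sigma=\sum_{j\in\cA}a_jR_j$. We again omit $o(1)$ terms. For $1\leq s\leq r+1$, let $y_s$ be the vector that is $0$ on $\cB$, equals $a_j$ for $j\in\{j_1,\ldots,j_{s-1}\}$, and equals $b_j$ for the other $j\in\cA$. Lower $x_j$ from $1$ to $b_j$ for all $j\neq i$, and apply (b) to $i$ and then to the other users of $\cB$. We get
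\begin{equation}
\label{eq:peelB}
1-\delta\geq R_i+\sum_{j\in\cB\setminus\{i\}}b_jR_j+\Psi(y_1).
\end{equation}
Applying (b) to every user of $\cA$ gives $\Psi(y_{r+1})\geq\sigma$.

Now let $j=j_s$. Starting from $y_s^{j\to1}$, lower each other coordinate $l\in\cA$ to $a_l$. Apply (b) to $j$ and then to the rest of $\cA$. This gives $\Psi(y_s^{j\to1})\geq\sigma+(1-a_j)R_j$. Since $b_j=\xi_j\cdot 1+(1-\xi_j)a_j$, property (c) yields
\[
\Psi(y_s)-\sigma\geq(b_j-a_j)R_j+(1-\xi_j)\big(\Psi(y_{s+1})-\sigma\big).
\]
Iterating over $s$ and substituting in \eqref{eq:peelB} proves \eqref{eq:tierB}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Achievability: From Virtual Codes to Packet Codes}
\label{sec:virtual}

A \emph{virtual code} is a linear code for our model in which the length of a transmission is not limited. Its messages consist of $m_j$ packets of $\ell$ bits each, cached as in Section~\ref{sec:model}. In step $d\in[n_0]$, the encoder emits the vector $\mathbf{G}_dW$. The binary matrix $\mathbf{G}_d$ is a function of $V^{d-1}$ and may have any finite number of rows, including none. $\Rx_i$ observes the whole vector if $S_i[d]=1$, and nothing otherwise.

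Let $\cK_{i,d}$ be the space of message tuples $w$ that vanish on the packets cached at $\Rx_i$ and satisfy $\mathbf{G}_sw=0$ for every $s\leq d$ with $S_i[s]=1$. After step $d$, the observations of $\Rx_i$ determine $W$ up to an element of $\cK_{i,d}$. Let $\pi_i$ be the projection onto the $i$th message. The \emph{load} and the \emph{residual} at $\Rx_i$ are
\[
\lambda_i=\frac1\ell\sum_{d=1}^{n_0}\E\dim(\mathbf{G}_d\cK_{i,d-1}),\qquad
\kappa_i=\frac1\ell\,\E\dim(\pi_i\cK_{i,n_0}).
\]

\begin{lemma}
\label{lem:virtual}
Given a virtual code, let $T>\max_i\lambda_i+\sum_i\kappa_i/p_i$. Then $(m_1/T,\ldots,m_K/T)\in\cC_L$ for all sufficiently large $L$.
\end{lemma}

\begin{proof}
We place many copies of the virtual code in each slot, so that the dimension unknown to a receiver is close to its mean, and then compress the slot to about that dimension.

Fix $\lambda>\max_i\lambda_i$ with $\lambda+\sum_i\kappa_i/p_i<T$, and fix $c\in(0,1)$ with $\max_i\lambda_i<(1-c)\lambda$. We will choose, in this order, a small $\eta>0$, a large number $J$ of generations, a large frame length $N$, and a large $L$. Put
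\[
N'=\lfloor N/\lambda\rfloor,\qquad b=\lfloor L/(\ell N^{n_0})\rfloor .
\]

\step{Encoding}
Cut each $L$-bit message packet into pieces of $\ell$ bits, indexed by $(\tau,\beta)\in[N]^{n_0}\times[b]$. Fewer than $\ell N^{n_0}$ bits are left over. A \emph{group} consists of $m_j$ packets of $W_j$ for every $j$, and a \emph{generation} consists of $N'$ groups. For each group and each $(\tau,\beta)$, run one copy of the virtual code on the pieces with index $(\tau,\beta)$.

Divide time into $J+n_0-1$ frames of $N$ slots. A copy from generation $g$ with index $(\tau,\beta)$ performs its step $d$ in slot $\tau_d$ of frame $g+d-1$. Each copy thus uses $n_0$ distinct slots in increasing order, and its caches and states have the law assumed by the virtual code.

The \emph{payload} of a slot is the concatenation of the vectors emitted in it by all copies. The transmitted packet has two parts. The first is a header of fixed length $L_0=(J+n_0)N\lceil\log_2|\cV|\rceil$, listing the feedback from all earlier frames. The second is $\mathbf{P}$ times the payload, where $\mathbf{P}$ is a uniformly random binary matrix with $L-L_0$ rows. We draw $\mathbf{P}$ independently for each slot, as part of the codebook, and pad the payload with zeros to a fixed length. From the header, a receiver learns which linear combinations of message bits the packet contains.

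\step{The unknown dimension in a slot}
For a given slot and a given $i$, let $\mathcal{U}$ be the direct sum of the spaces $\mathbf{G}_d\cK_{i,d-1}$ of the copies using that slot. The slot carries $bN'N^{n_0-1}$ copies from each active generation, and different generations are at different steps $d$.

The dimension of $\mathbf{G}_d\cK_{i,d-1}$ is a fixed bounded function of the cache pattern of a group and of $d-1$ states. Among the copies from one generation, the group and the indices $\tau_1,\ldots,\tau_{d-1}$ take all possible values equally often. The average dimension over these copies is therefore the expectation of this function under a product of empirical distributions: that of the $N'$ cache patterns, and those of the states in the $d-1$ preceding frames. This average does not depend on $b$ or on the position of the slot in its frame. As $N\to\infty$, it converges in probability to $\E\dim(\mathbf{G}_d\cK_{i,d-1})$.

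We have $\ell bN'N^{n_0-1}\leq L/\lambda$ and $\lambda_i<(1-c)\lambda$. Hence, for large $N$, with probability at least $1-\eta$,
\[
\dim\mathcal{U}\leq(1-c)L\qquad\text{for all slots and all receivers.}
\]
The matrices $\mathbf{P}$ are independent of the spaces $\mathcal{U}$. Such a matrix fails to be injective on a space of dimension at most $(1-c)L$ with probability at most $2^{L_0-cL}$. So, for large $L$, with probability at least $1-2\eta$, every $\mathbf{P}$ is injective on the space $\mathcal{U}$ of every receiver for its slot. Call this the good event.

\step{Decoding}
Let $w$ be the difference of two message tuples that give $\Rx_i$ the same cache contents and outputs. We claim that, on the good event, the restriction of $w$ to each copy lies in $\cK_{i,d}$ after that copy's step $d$. This is clear for $d=0$. Suppose it holds before some frame. Then the payload of $w$ in each slot of that frame lies in $\mathcal{U}$. If $\Rx_i$ receives the slot, $\mathbf{P}$ maps this payload to zero, so the payload is zero. The claim follows by induction.

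The values of $W_i$ consistent with the observations of $\Rx_i$ form an affine space. By the claim, for large $L$ its expected dimension is at most $\kappa_i'L$, where
\[
\kappa_i'=JN'(\kappa_i+3\eta m_i).
\]
Here $2\eta m_i$ accounts for failure of the good event, and $\eta m_i$ for the leftover bits.

\step{Removing the residual}
Keep $L$ fixed and repeat the whole block $\nu$ times independently. Fix $\zeta>0$. For each $i$, then send $\lceil\nu(\kappa_i'+3\zeta)/p_i\rceil$ packets, each made of $L$ uniformly random linear combinations of all bits of $W_i$. With probability tending to one as $\nu\to\infty$, the affine space at $\Rx_i$ has dimension at most $\nu(\kappa_i'+\zeta)L$, and $\Rx_i$ receives at least $\nu(\kappa_i'+2\zeta)$ of these packets. They then determine $W_i$ except with probability $2^{-\nu\zeta L}$. The error probability averaged over codebooks vanishes, so it vanishes for some deterministic sequence of codebooks.

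\step{Achievable rates}
Letting $\zeta\to0$, the rate of user $j$ is $m_j$ divided by
\[
\frac{(J+n_0-1)N}{JN'}+\sum_i\frac{\kappa_i+3\eta m_i}{p_i}.
\]
This is less than $T$ when $\eta$ is small and $J$ and $N$ are large.
\end{proof}

\begin{remark}[How the lemma is used]
\label{rem:use}
To achieve a tuple $R$ with long packets, it suffices to find, for every $\varepsilon>0$, arbitrarily large $M$ and a virtual code with $m_j=\lfloor MR_j\rfloor$, all loads at most $(1+\varepsilon)M$, and all residuals at most $\varepsilon M$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Achievability Proof of $\cR_0$ in Theorems~\ref{thm:two} and~\ref{thm:K}}
\label{sec:parity}

We construct a virtual code for a single packet of $W_j$. Its load at $\Rx_i$ will be about $\epsilon_{ij}/p_{ij}$, simultaneously for all $i$.

Consider a round of $N$ steps. Let $E_i\subseteq[N]$ be the set of steps erased at $\Rx_i$, and let $\F^{E_i}\subseteq\F^N$ be the space of vectors supported on $E_i$.

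\begin{lemma}
\label{lem:parity}
Fix $j$ and $\eta,\zeta>0$. For all large $N$, there is a binary matrix $\mathbf{H}$ with $N$ columns, depending only on the feedback from the round, such that
\begin{enumerate}
\item[(a)] $\E\dim(\mathbf{H}\F^{E_i})\leq(1-p_{ij}+\eta)N$ for every $i\in[K]$;
\item[(b)] $\mathbf{H}$ is injective on $\F^{E_j}$ with probability at least $1-\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta'=\eta/(2|\cV|)$. For each $v$, choose a matrix with $r_v=\lceil(q_j(v)+\eta')N\rceil$ rows and $N$ columns, and set to zero every column $t$ with $V[t]\neq v$. Stack these matrices to form $\mathbf{H}$. Let $E_{i,v}=\{t\in E_i:V[t]=v\}$, so that $\E|E_{i,v}|=q_i(v)N$. For any choice of the matrices,
\[
\E\dim(\mathbf{H}\F^{E_i})\leq\sum_v\E\min\{r_v,|E_{i,v}|\}\leq\sum_v\min\{r_v,q_i(v)N\}.
\]
By \eqref{eq:pA}, this is at most $(1-p_{ij}+\eta/2)N+|\cV|$, which proves (a).

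With probability tending to one, $|E_{j,v}|\leq r_v-\eta'N/2$ for all $v$. If the matrices are chosen uniformly at random, $\mathbf{H}$ is then injective on $\F^{E_j}$ except with probability $|\cV|2^{-\eta'N/2}$. Some fixed choice therefore satisfies (b).
\end{proof}

\step{Achievability protocol}
Let $\ell=N^D$, and view the packet as an array $w^{(0)}\in(\F^N)^{\otimes D}$ with $D$ axes. The code has $D$ rounds of $N$ steps. In step $t$ of round $d$, emit the $t$th slice of $w^{(d-1)}$ along axis $d$. At the end of the round, form the matrix $\mathbf{H}_d$ of Lemma~\ref{lem:parity} from the feedback of that round. Apply it to $w^{(d-1)}$ along axis $d$ to obtain $w^{(d)}$.

\step{Loads}
Fix $i$ and take $\eta<\min_lp_l$. Let $E_{i}(d)$ be the erasure set of $\Rx_i$ in round $d$, and put $Q_d=\mathbf{H}_d\F^{E_i(d)}$. We claim that if all slices received by $\Rx_i$ in the first $d$ rounds are zero, then
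\begin{equation}
\label{eq:tensor}
w^{(d)}\in Q_1\otimes\cdots\otimes Q_d\otimes(\F^N)^{\otimes(D-d)}.
\end{equation}
Suppose this holds for $d-1$. The slices of $w^{(d-1)}$ outside $E_i(d)$ vanish, so
\begin{equation}
\label{eq:tensor2}
w^{(d-1)}\in Q_1\otimes\cdots\otimes Q_{d-1}\otimes\F^{E_i(d)}\otimes(\F^N)^{\otimes(D-d)}.
\end{equation}
Applying $\mathbf{H}_d$ gives \eqref{eq:tensor}.

It follows that each of the $N$ steps of round $d$ has unknown dimension at most $N^{D-d}\prod_{s<d}\dim Q_s$. The unknown dimension is zero if the packet is cached. The rounds are independent of each other and of the cache. By Lemma~\ref{lem:parity}(a), the load at $\Rx_i$ is at most
\[
\epsilon_{ij}\sum_{d=1}^D(1-p_{ij}+\eta)^{d-1}\leq\frac{\epsilon_{ij}}{p_{ij}-\eta}.
\]

\step{Residual}
Take $i=j$. With probability at least $1-D\zeta$, every $\mathbf{H}_d$ is injective on $\F^{E_j(d)}$. By \eqref{eq:tensor2}, the map $w^{(0)}\mapsto w^{(D)}$ is then injective on the packets whose received slices all vanish. By \eqref{eq:tensor}, these packets form a space of dimension at most $\prod_d\dim Q_d$. The residual is therefore at most
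\[
(1-p_j+\eta)^D+D\zeta .
\]
We make it small by choosing $D$ large, then $\zeta$ small, and then $N$ large. The same $D$ and $N$ can be used for all users.

\step{Achievable rates}
Given $R\in\cR_0$, put $m_j=\lfloor MR_j\rfloor$ and run these single-packet codes one after another, for all packets of all users. Each step involves one packet only, so loads and residuals add. Hence
\[
\lambda_i\leq M\sum_j\frac{\epsilon_{ij}R_j}{p_{ij}-\eta},
\]
and $\kappa_i/M$ can be made arbitrarily small. Letting $\eta\to0$, Remark~\ref{rem:use} shows that $\cR_0$ is achievable with long packets. This completes the proofs of Theorems~\ref{thm:two} and~\ref{thm:K}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Achievability Proof of Theorem~\ref{thm:three}}
\label{sec:three}

Let $R$ satisfy \eqref{eq:three}. We use a virtual code with $\ell=1$ and $m_j=\lfloor MR_j\rfloor$. It is a queueing protocol of the kind used in~\cite{GT,GGT}, and its schedule ignores the caches.

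\step{Phase I}
Emit each bit repeatedly until some receiver gets it. Consider a bit of $W_j$ that $\Rx_j$ missed. If both other receivers got it, repeat it until $\Rx_j$ gets it. If only $\Rx_k$ got it, put it in the queue $Q_{j|k}$.

\step{Phase II}
Treat the three pairs $\{j,k\}$ in turn, and let $i$ be the third user. While $Q_{j|k}$ and $Q_{k|j}$ are both nonempty, emit the sum of their first bits and proceed as follows.
\begin{itemize}
\item If $\Rx_i$ misses the sum, remove each of the two bits whose intended receiver got the sum.
\item If $\Rx_i$ gets the sum, repeat it until $\Rx_j$ and $\Rx_k$ have each received it at least once, counting the present step. Then remove both bits.
\end{itemize}
Once one queue is empty, repeat each bit of the other until its intended receiver gets it.

$\Rx_j$ knows all bits of $Q_{k|j}$, so every receiver decodes. The protocol ends with probability one. We stop it after $n_0$ steps, with empty emissions if it ends earlier. Stopping does not increase the loads, and the residuals vanish as $n_0\to\infty$.

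\step{Loads}
Fix $i$, and let $j$ and $k$ be the other users. Call a bit \emph{exposed} in a step if the emission contains it, and neither $\Rx_i$ nor the bit's intended receiver has received an earlier emission containing it.

An emission is known to $\Rx_i$ unless it contains an exposed bit that $\Rx_i$ has not cached. To see this, consider the three kinds of emission.
\begin{itemize}
\item A single bit is emitted only before its intended receiver has it. If it is not exposed, $\Rx_i$ has received it alone, because a bit that $\Rx_i$ first hears inside a sum is never emitted alone afterwards.
\item In a sum for the pair $\{j,k\}$, either both bits are exposed or $\Rx_i$ has already received that sum.
\item In a sum for a pair containing $i$, the other user's bit is known to $\Rx_i$. The bit of $W_i$ is exposed until $\Rx_i$ receives the sum.
\end{itemize}

For every $l\in\{1,2,3\}$, a bit of $W_l$ is exposed in a geometric number of steps with mean $1/p_{il}$. Its first run of emissions in Phase~I has mean length $1/p_{123}$, and it is exposed throughout that run. After this run, a bit of $W_j$ can be exposed only if it is in $Q_{j|k}$.

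Let $B_j$ be the total number of exposures of bits of $Q_{j|k}$ in Phase~II, and define $B_k$ similarly. Two bits of the same message are never emitted together, so $B_j$ is a sum of $m_j$ i.i.d. terms of mean $1/p_{ij}-1/p_{123}$. Steps with two exposed bits occur only for the pair $\{j,k\}$. For this pair, all exposures occur two at a time until one queue is empty. There are therefore exactly $\min\{B_j,B_k\}$ such steps.

The schedule is independent of the caches. In a step with two exposed bits, at least one is uncached with probability $e_j+e_k-e_je_k$. Hence
\[
\lambda_i\leq\frac{m_i}{p_i}+\frac{e_jm_j}{p_{ij}}+\frac{e_km_k}{p_{ik}}-e_je_k\,\E\min\{B_j,B_k\}.
\]

\step{Achievable rates}
By the law of large numbers in $L^1$, the right side divided by $M$ tends to
\[
\frac{R_i}{p_i}+\frac{e_jR_j}{p_{ij}}+\frac{e_kR_k}{p_{ik}}
-e_je_k\min\left\{\frac{R_j}{p_{ij}}-\frac{R_j}{p_{123}},\ \frac{R_k}{p_{ik}}-\frac{R_k}{p_{123}}\right\}.
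\]
This is the larger of the left sides of \eqref{eq:three} for $(i,j,k)$ and $(i,k,j)$, so it is at most $1$. Remark~\ref{rem:use} completes the proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Achievability Proof of Theorem~\ref{thm:tier}}
\label{sec:tier}

Let $R$ satisfy \eqref{eq:tierA} and \eqref{eq:tierB}, and put $m_j=\lfloor MR_j\rfloor$. We align the messages in
\[
\cA'=\{j\in\cA:\ a_j<b_j,\ R_j>0\}.
\]
Fix $\eta>0$ smaller than $b_j-a_j$ for all $j\in\cA'$. For each such $j$, choose a linear code $\mathsf{C}_j\subseteq\F^{m_j}$ of dimension $h_j=\lfloor(1-a_j-\eta)m_j\rfloor$ with the following property. If each coordinate is erased independently with probability $a_j$, then with probability at least $1-\eta$ no nonzero codeword is supported on the erased set. A random linear code has this property for large $M$.

\step{Achievability protocol}
Let $\ell=\prod_{j\in\cA'}h_j$ and $h=\max_{j\in\cA'}h_j$. We work in the space
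\[
\Big(\bigotimes_{j\in\cA'}\F^{m_j}\Big)\otimes\F^{h},
\]
which has one axis for each aligned message and one extra axis. We regard $\F^{h_j}$ as the first $h_j$ coordinates of $\F^h$.

For $j\in\cA'$, the space $\big(\bigotimes_{l\in\cA'\setminus\{j\}}\mathsf{C}_l\big)\otimes\F^{h_j}$ has dimension $\ell$. Identify each packet of $W_j$ with an element of it, and make packet $u$ the $u$th slice along axis $j$. With the factors placed on their own axes, the message becomes an array
\[
\widetilde W_j\in\F^{m_j}\otimes\Big(\bigotimes_{l\in\cA'\setminus\{j\}}\mathsf{C}_l\Big)\otimes\F^{h_j}.
\]
Let $Z$ consist of the sum $\sum_{j\in\cA'}\widetilde W_j$, followed by all the other messages uncoded. If $\cA'$ is empty, take $\ell=1$ and omit the sum. The virtual code emits $Z$ in each of its $n_0$ steps.

\step{Residuals}
A user outside $\cA'$ reads its message directly from $Z$. Consider $i\in\cA'$, and let $U_j\subseteq\F^{m_j}$ be the coordinate subspace of the packets of $W_j$ that $\Rx_i$ lacks. With probability at least $1-K\eta$, we have $U_j\cap\mathsf{C}_j=\{0\}$ for all $j\in\cA'\setminus\{i\}$. On each such axis $j$, the receiver applies a linear map that is zero on $U_j$ and is the identity on $\mathsf{C}_j$. After the cached packets are subtracted, these maps remove every other message and leave $\widetilde W_i$ unchanged. Hence $\kappa_i\leq m_i(\delta^{n_0}+K\eta)$ for all $i$.

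\step{Loads}
Let $\Delta_i$ be the dimension of the image of $\cK_{i,0}$ under $W\mapsto Z$. After its first reception, a receiver knows $Z$. Therefore
\[
\lambda_i\leq\frac{\E\Delta_i}{\ell(1-\delta)}.
\]
For $i\in\cA$, counting the uncached packets gives $\E\Delta_i/\ell\leq\sum_j\epsilon_{ij}m_j$. By \eqref{eq:tierA}, $\lambda_i\leq M$.

Now let $i\in\cB$. The uncoded messages contribute $\sum_{j\notin\cA'}\epsilon_{ij}m_j$ to $\E\Delta_i/\ell$. For $j\in\cA'$, define $U_j$ as above for this receiver, and let
\[
u_j=\dim U_j,\qquad o_j=[u_j+h_j-m_j]^+ .
\]
Since $\dim(U_j\cap\mathsf{C}_j)\geq o_j$, we can write $U_j=O_j\oplus U_j'$ with $O_j\subseteq\mathsf{C}_j$ and $\dim O_j=o_j$. The parts $U_j'$ contribute at most $\ell\sum_j(u_j-o_j)$ dimensions to the sum of the arrays.

The parts $O_j$ all lie in $\big(\bigotimes_j\mathsf{C}_j\big)\otimes\F^h$, where they overlap. Choose a basis of each $\mathsf{C}_j$ that extends a basis of $O_j$. Together, these parts span exactly those product basis vectors for which, for some $j$, the factor on axis $j$ is in $O_j$ and the coordinate on the extra axis is at most $h_j$. List $\cA'$ as $j_1,j_2,\ldots$ by decreasing $h_j$, and classify these vectors by the first $s$ for which the factor on axis $j_s$ is in $O_{j_s}$. Their number is
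\[
\sum_s\Big(\prod_{s'<s}(h_{j_{s'}}-o_{j_{s'}})\Big)\,o_{j_s}\Big(\prod_{s'>s}h_{j_{s'}}\Big)\,h_{j_s}
=\ell\sum_so_{j_s}\prod_{s'<s}\Big(1-\frac{o_{j_{s'}}}{h_{j_{s'}}}\Big).
\]
Consequently,
\begin{equation}
\label{eq:Delta}
\frac{\E\Delta_i}{\ell}\leq\sum_{j\notin\cA'}\epsilon_{ij}m_j
+\E\Big[\sum_{j\in\cA'}(u_j-o_j)+\sum_so_{j_s}\prod_{s'<s}\Big(1-\frac{o_{j_{s'}}}{h_{j_{s'}}}\Big)\Big].
\end{equation}

\step{Achievable rates}
As $M\to\infty$, the following bounded quantities converge in probability:
\[
\frac{u_j}{M}\to b_jR_j,\qquad \frac{o_j}{M}\to(b_j-a_j-\eta)R_j,\qquad \frac{o_j}{h_j}\to\frac{b_j-a_j-\eta}{1-a_j-\eta}.
\]
Divide \eqref{eq:Delta} by $M$, let $M\to\infty$, and then let $\eta\to0$. For each of the finitely many orderings of $\cA'$, the right side tends to the left side of \eqref{eq:tierB}, with the users of $\cA\setminus\cA'$ listed last. This is at most $1-\delta$. Taking $n_0$ large and applying Remark~\ref{rem:use} completes the proof.

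%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
\label{sec:concl}

With long packets, the two-user broadcast erasure channel with random caches has the capacity region \eqref{eq:two} under any memoryless feedback. The cache indices are not needed, and the feedback matters only through $p_{12}$. With more users, blindness limits interference alignment, and we found the exact limit in the cases of Table~\ref{tab}.

We have not determined $\cC_L$ for any fixed $L$, including the one-bit model of~\cite{KMA,VLW,VLWL}. The packet lengths required by our proofs are very large, and we have not tried to reduce them. The long-packet region for three or more users with general feedback and general caches also remains open.

\appendices
\section{Proof of Corollary~\ref{cor:BIC}}

Suppose first that, for some naming $(i,j,k)$ of the users,
\[
\epsilon_{ij}\geq\epsilon_{kj}\qquad\text{and}\qquad\epsilon_{ik}\geq\epsilon_{jk}.
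\]
Then the caches have two tiers, with $\cA=\{j,k\}$, $\cB=\{i\}$ and
\[
a_j=\epsilon_{kj},\quad a_k=\epsilon_{jk},\quad b_j=\epsilon_{ij},\quad b_k=\epsilon_{ik},\quad a_i=b_i=1 .
\]
The two orderings of $\cA$ in \eqref{eq:tierB} give the two inequalities \eqref{eq:BIC} whose first index is $i$. When the first index is $j$, the numerator in \eqref{eq:BIC} contains the factor $[\epsilon_{jk}-\epsilon_{ik}]^+=0$, so the inequality is \eqref{eq:tierA}. The same holds when the first index is $k$. Theorem~\ref{thm:tier} therefore gives the result.

Otherwise, for every $i$ the other two users can be named so that $\epsilon_{ij}<\epsilon_{kj}$. All numerators in \eqref{eq:BIC} then vanish, and the region is $\cR_0$. It is achievable with long packets by Theorem~\ref{thm:K}. For each $i$, the ordering $(i,k,j)$ satisfies \eqref{eq:order}, so $\cR_0$ is also an outer-bound. \hfill$\square$

\end{document}
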